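\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bbP{\mathbb{P}}
\def\bbE{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\dd{\mathrm{d}}
\def\one{\mathbf{1}}
\def\TLp#1{\mathrm{TL}^{#1}}
\def\Lp#1{\mathrm{L}^{#1}}
\def\Ck#1{\mathrm{C}^{#1}}
\def\En{\cE_n^{(s)}}
\def\Dir{\cE_n^{(1)}}
\def\Einf{\cE_\infty^{(s)}}

\title{Consistency of Fractional Graph-Laplacian Regularization with Finite Labels: A Short Proof via Heat Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

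\begin{document}

\maketitle

\begin{abstract}
Fractional Laplacian learning extends finitely many labels to a whole data set by minimizing the quadratic form of the $s$-th power of a graph Laplacian.
Weihs and Thorpe proved that, on a random geometric graph with $n$ vertices and length scale $\eps_n$, the minimizers converge uniformly to the continuum minimizer if $\eps_n$ is small enough, and forget the labels if $n\eps_n^{2s}\to\infty$.
We give a short and self-contained proof of their theorem.
The minimizer is a finite combination of Green's functions, and each Green's function is a time integral of the heat kernel.
A Poincar\'e inequality on cubes and the pointwise consistency of the graph Laplacian then suffice to pass to the limit.
No spectral convergence, eigenvector bounds, Lipschitz regularity or $\Gamma$-convergence is used.
The proof also needs weaker hypotheses: well-posedness holds once $n\eps_n^{2s}\to0$ and $n\eps_n^{d+2}/\log n\to\infty$, where the exponent $2s$ is sharp.
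\end{abstract}

\section{Introduction} \label{sec:Intro}

A learning algorithm on a graph is asymptotically consistent if its output approaches the solution of a continuum problem as the amount of data grows.
In semi-supervised learning the question is delicate, because the number $n$ of feature vectors $\Omega_n=\{x_i\}_{i=1}^n$ tends to infinity while the number $N$ of labels $\{\ell_i\}_{i=1}^N$ stays fixed, and the labels may leave no trace in the limit.

Suppose that the $x_i$ are sampled from a density $\rho$ on a $d$-dimensional space $\Omega$. Join points at distance less than $\eps_n$, and let $\Delta_n$ be the Laplacian of the resulting graph.
For $s>0$, fractional Laplacian learning selects
\[
u_n\in\operatorname*{argmin}\big\{\langle v,\Delta_n^s v\rangle \,:\, v:\Omega_n\to\bbR,\ v(x_i)=\ell_i\text{ for }i\le N\big\}.
\]
The choice $s=1$ is Laplace learning \cite{ZGL}.
The continuum problem has a weighted Laplacian $\Delta_\rho$ in place of $\Delta_n$, and its pointwise constraints make sense when $s>d/2$.
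One may compare $u_n$ with a continuum function either uniformly on $\Omega_n$ or in the weaker $\TLp{2}$ metric.

Weihs and Thorpe \cite{WT} identified a \emph{well-posed} regime of $\eps_n$, in which $u_n$ converges in both senses to the constrained continuum minimizer, and an \emph{ill-posed} regime, in which the limits are constants.
Our purpose is to give a simpler proof of this result, which we state in a stronger form as Theorem~\ref{thm:main}.

The simplification comes from working with a formula for $u_n$, instead of developing a regularity theory for all functions of bounded energy.
If $p_n$ is the heat kernel of the graph, then
\[
u_n=b_n+\sum_{j=1}^N a_{n,j}\,G_n(x_j,\cdot),\qquad
G_n(x,y)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\big(p_n(t,x,y)-1\big)\,\dd t,
\]
and the coefficients solve a linear system of fixed size $N+1$.
It is therefore enough to pass to the limit in one integral.
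Since $p_n(t,x,\cdot)$ is a probability density, this can be done with first-order estimates only, whatever the value of $s$.
The threshold is also visible in the formula: the trivial bound $p_n\le n$, used for times $t\lesssim\eps_n^2$, contributes a multiple of $n\eps_n^{2s}$.

Section~\ref{sec:Back} lists the classical facts that we quote and discusses earlier work.
Section~\ref{sec:Main} contains the setting and the theorem, and Section~\ref{sec:Proofs} contains the proof.

\section{Background} \label{sec:Back}

Throughout, $\Omega=\bbR^d/\bbZ^d$ and $|x-y|$ denotes the distance on this torus.

\subsection{The \texorpdfstring{$\TLp{2}$}{TL2} Space}

The space $\TLp{2}$ of \cite{GTS} consists of the pairs $(\nu,v)$, with $\nu$ a probability measure on $\Omega$ and $v\in\Lp{2}(\nu)$. Its metric is given by
\[
d_{\TLp{2}}\big((\nu,v),(\nu',v')\big)^2=\inf_\pi\int_{\Omega\times\Omega}|x-y|^2+|v(x)-v'(y)|^2\,\dd\pi(x,y),
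\]
where $\pi$ ranges over the couplings of $\nu$ and $\nu'$.
We need only one sufficient condition for convergence.

\begin{lemma} \label{lem:TL2}
Convergence in $\TLp{2}$.
If $\mu_n\to\mu$ weakly, $u$ is continuous and $\|u_n-u\|_{\Lp{2}(\mu_n)}\to0$, then $(\mu_n,u_n)\to(\mu,u)$ in $\TLp{2}$.
\end{lemma}

\begin{proof}
As $\Omega$ is compact, weak convergence provides couplings $\pi_n$ of $\mu_n$ and $\mu$ with $\int|x-y|^2\,\dd\pi_n\to0$ \cite[Theorem 6.9]{Villani}.
By the uniform continuity of $u$,
\[
\int|u_n(x)-u(y)|^2\,\dd\pi_n\le2\|u_n-u\|_{\Lp{2}(\mu_n)}^2+2\int|u(x)-u(y)|^2\,\dd\pi_n\to0.\qedhere
\]
\end{proof}

\subsection{Classical Tools}

Apart from basic measure theory and linear algebra, the proof quotes two textbook results.
The first can be found in \cite[Chapter 2]{BLM} and the second in \cite[Chapters 4 and 5]{Taylor}.

\begin{theorem} \label{thm:Bernstein}
Bernstein's inequality.
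Let $Y_1,\dots,Y_m$ be iid with $|Y_1|\le M$ and $\bbE Y_1^2\le V$. For $\delta>0$,
\[
\bbP\bigg(\Big|\frac1m\sum_{j=1}^mY_j-\bbE Y_1\Big|\ge\delta\bigg)\le2\exp\Big(-\frac{m\delta^2}{2V+2M\delta}\Big).
\]
\end{theorem}

\begin{theorem} \label{thm:elliptic}
Elliptic theory on the torus.
Let $\mu$ be a probability measure with a smooth positive density $\rho$, and let $\Delta_\rho v=-\rho^{-1}\operatorname{div}(\rho^2\nabla v)$.
Then $\Lp{2}(\mu)$ has an orthonormal basis of smooth eigenfunctions $\psi_1=1,\psi_2,\dots$ of $\Delta_\rho$, with eigenvalues $0=\lambda_1<\lambda_2\le\lambda_3\le\cdots$.
For $s>0$, the space
\[
\cH^s=\Big\{v\in\Lp{2}(\mu)\,:\,\|v\|_{\cH^s}^2=\sum_{k\ge1}(1+\lambda_k^s)\langle v,\psi_k\rangle_{\Lp{2}(\mu)}^2<\infty\Big\}
\]
is the Sobolev space $\mathrm{W}^{s,2}(\Omega)$, with an equivalent norm.
In particular, it contains $\Ck{\infty}(\Omega)$, and it embeds compactly in $\Ck{0}(\Omega)$ if $s>d/2$.
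\end{theorem}

\subsection{Related Works}

The degeneracy of Laplace learning with finitely many labels was observed in \cite{NSZ}.
Zhou and Belkin \cite{ZB} proposed powers of the Laplacian as a remedy and related them to splines, reproducing kernels and Green's functions.
The representation of minimizers in Lemma~\ref{lem:spline} is the classical one from spline theory \cite{Wahba}.
Slep\v{c}ev and Thorpe \cite{ST} showed, for the $p$-Laplacian, that consistency requires an upper bound on $\eps_n$.
For fractional energies, $\Gamma$-convergence without constraints and an ill-posedness result are due to Dunlop, Slep\v{c}ev, Stuart and Thorpe \cite{DSST}.
Our treatment of the ill-posed case uses the comparison with spikes from \cite{ST,DSST,WT}.

The closest work is \cite{WT}, which contains the only earlier proof of the well-posed case that we know of.
That proof combines Weyl's law, the transport and eigenvalue estimates of \cite{GGHS}, and the Lipschitz and $\Lp{\infty}$ estimates of \cite{CGL} to obtain a discrete Morrey inequality.
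It then proves uniform compactness by mollification, and establishes $\Gamma$-convergence with constraints from \cite{DSST} and an induction on the powers of $\Delta_n$.
None of these steps is needed below.
We do retain the pointwise consistency of $\Delta_n$, which is standard \cite{HAL,Calder} and which we reprove.

The heat kernel techniques that we use are well established.
The differential inequality behind Proposition~\ref{prop:bound} is Nash's \cite{Nash}, and the passage from local Poincar\'e inequalities to Nash inequalities on finite graphs appears in \cite{DSC}.
Poincar\'e inequalities on geometric graphs are proved in \cite{GB,MvG}.
Rosa and Rousseau \cite[Appendix B]{RR} obtain an on-diagonal heat kernel bound on random geometric graphs for times larger than $\eps_n^2$ up to a logarithmic factor.
Our bound covers all times, which yields the threshold $n\eps_n^{2s}$ with no logarithmic loss.
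In Proposition~\ref{prop:heat}, the first step is the usual consistency and stability argument for semigroups \cite{Trotter}. The upgrade from weak to uniform convergence follows the pattern of local limit theorems \cite{CH}, with an $\Lp{2}$ estimate in place of equicontinuity.
Related limits of graph heat kernels and of graph Mat\'ern fields are derived from spectral convergence in \cite{DWW} and \cite{SY}.
Our contribution is the observation that these ideas, in their most elementary form, prove the whole theorem of \cite{WT}.

\section{Main Results} \label{sec:Main}

The setting is that of \cite{WT}, with the dependence on $\eps_n$ dropped from most of the notation.

\subsection{Notation and Setting}

\subsubsection{Graph Setting}

Let $\mu_n=\frac1n\sum_{i=1}^n\delta_{x_i}$, and write $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$ for the inner product and norm of $\Lp{2}(\mu_n)$.
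Continuous functions on $\Omega$ are restricted to $\Omega_n$ without change of notation.
Given a kernel $\eta$, put $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$ and $\sigma_\eta=\frac1d\int_{\bbR^d}\eta(|z|)|z|^2\,\dd z$.
The graph with weights $\eta_{\eps_n}(|x_i-x_j|)$ has the Laplacian
\[
\Delta_nv(x)=\frac2{\sigma_\eta\eps_n^2}\int\eta_{\eps_n}(|x-y|)\big(v(x)-v(y)\big)\,\dd\mu_n(y),\qquad x\in\Omega_n.
\]
Its eigenvalues are $0=\lambda_{n,1}\le\dots\le\lambda_{n,n}$, with eigenvectors $\psi_{n,1}=1,\psi_{n,2},\dots,\psi_{n,n}$ that are orthonormal in $\Lp{2}(\mu_n)$.

\subsubsection{Variational Problems}

With $(\lambda_k,\psi_k)$ as in Theorem~\ref{thm:elliptic}, the discrete and continuum energies are
\[
\En(v)=\sum_{k=2}^n\lambda_{n,k}^s\langle v,\psi_{n,k}\rangle_n^2,\qquad
\Einf(v)=\sum_{k=2}^\infty\lambda_k^s\langle v,\psi_k\rangle_{\Lp{2}(\mu)}^2.
\]
For $s=1$ the former is the Dirichlet energy
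\begin{equation} \label{eq:Dirichlet}
\Dir(v)=\frac1{\sigma_\eta\eps_n^2}\iint\eta_{\eps_n}(|x-y|)\,|v(x)-v(y)|^2\,\dd\mu_n(x)\,\dd\mu_n(y).
\end{equation}
We define three functionals on $\TLp{2}$, each equal to $+\infty$ when the stated conditions fail:
\begin{align*}
\cF_n(\nu,v)&=\En(v)&&\text{if $\nu=\mu_n$ and $v(x_i)=\ell_i$ for $i\le N$},\\
\cF(\nu,v)&=\Einf(v)&&\text{if $\nu=\mu$, $v\in\cH^s$ and $v(x_i)=\ell_i$ for $i\le N$},\\
\cG(\nu,v)&=\Einf(v)&&\text{if $\nu=\mu$ and $v\in\cH^s$}.
\end{align*}
The functional $\cF$ is used only for $s>d/2$, and its constraints refer to the continuous representative of $v$.
The minimizers of $\cG$ are the pairs $(\mu,v)$ with $v$ constant.

\subsubsection{Probability Setting}

We write $\bbP$ for the law of the whole sequence $\{x_i\}_{i=1}^\infty$.
Under the assumptions below, $\bbP$-a.s.\ the points $x_i$ are distinct and, by the law of large numbers, $\mu_n\to\mu$ weakly.

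\subsection{Assumptions} \label{subsec:Ass}

The following assumptions are in force in the rest of the paper.
\begin{itemize}
\item[\textbf{S.1}] The space is $\Omega=\bbR^d/\bbZ^d$.
\item[\textbf{M.1}] The probability measure $\mu$ has a strictly positive density $\rho\in\Ck{\infty}(\Omega)$.
\item[\textbf{D.1}] The points $x_1,x_2,\dots$ are independent with law $\mu$.
\item[\textbf{D.2}] The number $N\ge1$ and the labels $\ell_1,\dots,\ell_N\in\bbR$ do not depend on $n$.
\item[\textbf{W.1}] The kernel $\eta:[0,\infty)\to[0,\infty)$ is non-increasing, with $\eta(1/2)>0$ and $\eta(1)=0$.
\item[\textbf{L.1}] The length scales satisfy $0<\eps_n\to0$ and $n\eps_n^d/\log n\to\infty$.
\end{itemize}
In the well-posed case only, we also use the following stronger lower bound.
\begin{itemize}
\item[\textbf{L.2}] The length scales satisfy $n\eps_n^{d+2}/\log n\to\infty$.
\end{itemize}

\subsection{Main Results}

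Note that \textbf{L.2} is compatible with $n\eps_n^{2s}\to0$ exactly when $s>d/2+1$. In particular, $\cF$ is well defined in the first case below.

\begin{theorem} \label{thm:main}
Well-posed and ill-posed regimes.
Assume \textbf{S.1}, \textbf{M.1}, \textbf{D.1}, \textbf{D.2}, \textbf{W.1} and \textbf{L.1}.
Let $s>0$ and let $(\mu_n,u_n)$ minimize $\cF_n$. The following holds $\bbP$-a.s.
\begin{enumerate}
\item Suppose that \textbf{L.2} holds and $n\eps_n^{2s}\to0$.
Then $\cF$ has a unique minimizer $(\mu,u)$, the function $u$ is continuous, and along the whole sequence
\[
\max_{i\le n}|u_n(x_i)-u(x_i)|\to0\qquad\text{and}\qquad(\mu_n,u_n)\to(\mu,u)\ \text{ in }\TLp{2}.
\]
\item Suppose that $n\eps_n^{2s}\to\infty$ and $\sup_n\|u_n\|_n<\infty$.
Then a subsequence of $(\mu_n,u_n)$ converges in $\TLp{2}$, and the limit of every convergent subsequence minimizes $\cG$.
\end{enumerate}
\end{theorem}

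\begin{remark}
Comparison with the original statement.
Theorem~\ref{thm:main} contains the main theorem of \cite[Section 3.3]{WT} and its corollary.
The standing assumptions there, which include $\rho\in\Ck{\infty}$, imply ours, and so do their lower bounds on $\eps_n$.
In the well-posed case, \cite{WT} assumes that
\[
n\eps_n^{d+4}/\log n\to\infty\qquad\text{and}\qquad\sup_nn\eps_n^{(s-1)/2}<\infty,
\]
which together force $s>2d+9$.
The first condition implies \textbf{L.2}, and the second gives $n\eps_n^{2s}=O(\eps_n^{(3s+1)/2})\to0$.
The remaining hypotheses of \cite{WT}, namely a bound $\|\psi_{n,k}\|_{\Lp{\infty}}\le C\lambda_k^\alpha$ on the first eigenvectors and $s>2\alpha+2+d/2$, are not needed.
\end{remark}

\begin{remark}
Sharpness.
Under \textbf{L.2}, the two cases locate the transition at $\eps_n\sim n^{-1/(2s)}$, the scale conjectured in \cite{WT}.
We make no claim about the critical scale itself.
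It is also conjectured in \cite{WT} that a lower bound of connectivity type suffices for well-posedness, and we do not prove this.
Assumption \textbf{L.2} enters our argument through \eqref{eq:consistency}.
\end{remark}

\section{Proofs} \label{sec:Proofs}

After some preliminaries, we prove a Poincar\'e inequality on cubes.
We use it once to bound the heat kernel and once more to prove that the heat kernel converges.
Integration in time then gives the convergence of the Green's functions, from which the theorem follows.

We write $\eps=\eps_n$.
The letters $c$ and $C$ stand for positive constants that may depend on $d$, $s$, $\rho$, $\eta$ and the labels, and whose values can differ between occurrences.

\subsection{Background Results}

\subsubsection{Sampling Estimates}

Call $r$ \emph{dyadic} if $r\in\{1,\frac12,\frac14,\dots\}$. For such $r$, partition $\Omega\cong[0,1)^d$ into $r^{-d}$ half-open \emph{dyadic cubes} of side $r$.
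Let $h=h_n$ be the largest dyadic number with $h\le\eps/(4\sqrt d)$, so that $h\ge c\eps$ for large $n$.
The dyadic cubes of side $h$ are called \emph{cells}.

\begin{lemma} \label{lem:sampling}
Cube counts and pointwise consistency.
$\bbP$-a.s., for all large $n$,
\begin{equation} \label{eq:counts}
cr^d\le\mu_n(Q)\le Cr^d\qquad\text{for every dyadic cube $Q$ of side $r\ge h$.}
\end{equation}
If \textbf{L.2} holds, then also, $\bbP$-a.s.,
\begin{equation} \label{eq:consistency}
\max_{\Omega_n}|\Delta_n\psi_k-\lambda_k\psi_k|\to0\qquad\text{for every fixed $k$.}
\end{equation}
\end{lemma}

\begin{proof}
For a cell $q$, Theorem~\ref{thm:Bernstein} gives $\bbP\big(|\mu_n(q)-\mu(q)|\ge\mu(q)/2\big)\le2e^{-n\mu(q)/12}\le2e^{-cn\eps^d}$.
For large $n$ there are at most $n$ cells, and $\sum_nne^{-cn\eps_n^d}<\infty$ by \textbf{L.1}.
The Borel--Cantelli lemma yields \eqref{eq:counts} for cells, and larger dyadic cubes are disjoint unions of cells.

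For \eqref{eq:consistency}, let $\psi=\psi_k$ and allow constants to depend on $k$.
Conditionally on $x_i=x$, we have $\Delta_n\psi(x)=\frac1n\sum_{j\ne i}Y_j$ with the iid variables
\[
Y_j=\frac2{\sigma_\eta\eps^2}\eta_\eps(|x-x_j|)\big(\psi(x)-\psi(x_j)\big),\qquad|Y_j|\le C\eps^{-d-1},\qquad\bbE Y_j^2\le C\eps^{-d-2}.
\]
We Taylor expand $\psi$ and $\rho$, and use $\int\eta(|z|)z\,\dd z=0$ and $\int\eta(|z|)zz^\top\dd z=\sigma_\eta\mathrm{Id}$. Uniformly in $x$,
\begin{align*}
\bbE Y_j&=\frac2{\sigma_\eta\eps^2}\int\eta(|z|)\big(\psi(x)-\psi(x+\eps z)\big)\rho(x+\eps z)\,\dd z\\
&=-\big(\rho\operatorname{div}\nabla\psi+2\nabla\rho\cdot\nabla\psi\big)(x)+O(\eps)=\lambda_k\psi(x)+O(\eps).
\end{align*}
For fixed $\delta\in(0,1)$ and large $n$, Theorem~\ref{thm:Bernstein} and a union bound over $i$ show that the maximum in \eqref{eq:consistency} exceeds $2\delta$ with probability at most $2n\exp(-c\delta^2n\eps^{d+2})$.
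This is summable by \textbf{L.2}. Apply the Borel--Cantelli lemma for each $k$ and each rational $\delta$.
\end{proof}

The rest of the argument is deterministic.
We fix a sequence of distinct points for which $\mu_n\to\mu$ weakly and the conclusions of Lemma~\ref{lem:sampling} hold, and we take $n\ge N$ large enough for \eqref{eq:counts}.
Every cell then contains a vertex. Vertices in equal or face-adjacent cells are at distance at most $2\sqrt d\,h\le\eps/2$, so the graph is connected and $\lambda_{n,2}>0$.

\subsubsection{Heat Kernels and Green's Functions}

Let $s>d/2$. For $t>0$ and $x,y\in\Omega$, set
\[
p(t,x,y)=\sum_{k\ge1}e^{-t\lambda_k}\psi_k(x)\psi_k(y),\qquad G(x,y)=\sum_{k\ge2}\lambda_k^{-s}\psi_k(x)\psi_k(y).
\]
Both series converge absolutely and uniformly in $(x,y)$, so their sums are continuous.
To see this, it suffices to show that $\sum_{k>K}\lambda_k^{-s}\psi_k(x)^2\to0$ uniformly as $K\to\infty$.
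This tail is the supremum of $v(x)^2$ over $v\in\operatorname{span}\{\psi_k:k>K\}$ with $\Einf(v)\le1$.
Any sequence of such functions with $K\to\infty$ tends to zero weakly in $\cH^s$, and hence uniformly by the compact embedding of Theorem~\ref{thm:elliptic}.
The embedding also shows that the eigenfunction expansion of each $v\in\cH^s$ converges uniformly. In particular, the $\psi_k$ span a dense subspace of $\Ck{0}(\Omega)$.

Define $p_n$ and $G_n$ on $\Omega_n$ by the same formulas, using $(\lambda_{n,k},\psi_{n,k})$.
Since $\int_0^\infty t^{s-1}e^{-t\lambda}\,\dd t=\Gamma(s)\lambda^{-s}$, Fubini's theorem gives
\begin{equation} \label{eq:Mellin}
G(x,y)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\big(p(t,x,y)-1\big)\,\dd t,\qquad\text{and likewise for $G_n$ and $p_n$.}
\end{equation}
The matrix $-\Delta_n$ has non-negative off-diagonal entries and zero row sums. Hence $e^{-t\Delta_n}$, whose entries are $p_n(t,x,y)/n$, is a stochastic matrix.
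It is therefore a contraction in the maximum norm, and
\begin{equation} \label{eq:Markov}
0\le p_n(t,x,y)\le n,\qquad\int p_n(t,x,y)\,\dd\mu_n(y)=1.
\end{equation}

\begin{lemma} \label{lem:spline}
Representation of minimizers.
Let $s>d/2$. The linear system
\begin{equation} \label{eq:system}
b+\sum_{j=1}^Na_jG(x_j,x_i)=\ell_i\quad(i\le N),\qquad\sum_{j=1}^Na_j=0
\end{equation}
for $(a,b)\in\bbR^N\times\bbR$ has an invertible matrix, and the unique minimizer of $\cF$ is $(\mu,u)$ with $u=b+\sum_ja_jG(x_j,\cdot)$.
The same holds with $(G_n,\cF_n,\mu_n)$ in place of $(G,\cF,\mu)$.
\end{lemma}

\begin{proof}
Let $B$ be the symmetric bilinear form of $\Einf$.
We have $\Einf(G(x,\cdot))=G(x,x)<\infty$, and $B(G(x,\cdot),w)=w(x)-\int w\,\dd\mu$ for $w\in\cH^s$.
Thus, whenever $\sum_ja_j=0$, the function $u=b+\sum_ja_jG(x_j,\cdot)$ satisfies
\[
B(u,w)=\sum_{j=1}^Na_jw(x_j)\qquad\text{for all }w\in\cH^s.
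\]
If $(a,b)$ solves the homogeneous system, the choice $w=u$ shows that $u$ is constant.
Then $\sum_ja_jw(x_j)=0$ for every smooth $w$, so $a=0$ and $b=0$. This proves invertibility.

If $(a,b)$ solves \eqref{eq:system}, every competitor has the form $u+w$ with $w(x_j)=0$ for $j\le N$, and so $\Einf(u+w)=\Einf(u)+\Einf(w)$.
The last term vanishes only if $w$ is constant, that is, if $w=0$.
The argument on the graph is identical.
\end{proof}

\subsection{Poincar\'e Inequality on Cubes}

For dyadic $r\ge h$, let $A_rv$ be the function obtained by replacing $v$ with its $\mu_n$-average on each dyadic cube of side $r$.
The operator $A_r$ is an orthogonal projection in $\Lp{2}(\mu_n)$.

\begin{proposition} \label{prop:Poincare}
Poincar\'e inequality.
There is a constant $C_P=C_P(d,\rho,\eta)$ such that, for all dyadic $r\ge h$ and all $v:\Omega_n\to\bbR$,
\begin{equation} \label{eq:Poincare}
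\|v-A_rv\|_n^2\le C_Pr^2\,\Dir(v).
\end{equation}
In particular, taking $r=1$ gives $\lambda_{n,2}\ge1/C_P$.
\end{proposition}

\begin{proof}
Fix a dyadic cube $Q$ of side $r=Kh$.
Its cells form a grid $\{1,\dots,K\}^d$, and we write $q\sim q'$ if two of them are equal or are neighbours in this grid.
Any numbers $g_q$ with arithmetic mean $\bar g$ satisfy
\begin{equation} \label{eq:grid}
\sum_q|g_q-\bar g|^2\le K^2\sum_{q\sim q'}|g_q-g_{q'}|^2.
\end{equation}
For $d=1$, this follows by bounding $|g_q-\bar g|$ by the sum of all absolute increments and applying the Cauchy--Schwarz inequality.
For general $d$, the Laplacian eigenvalues of the grid are the sums of $d$ eigenvalues of the path, so the spectral gap is the same.

Let $g_q$ be the $\mu_n$-average of $v$ on $q$, and let $S_{qq'}=\int_q\int_{q'}|v(x)-v(y)|^2\,\dd\mu_n(y)\,\dd\mu_n(x)$.
By Jensen's inequality and \eqref{eq:counts},
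\[
\int_q|v-g_q|^2\,\dd\mu_n\le Ch^{-d}S_{qq},\qquad|g_q-g_{q'}|^2\le Ch^{-2d}S_{qq'}.
\]
On $Q$, the function $A_rv$ is the best constant approximation of $v$. Comparing it with the constant $\bar g$ and using \eqref{eq:counts} and \eqref{eq:grid}, we get
\[
\int_Q|v-A_rv|^2\,\dd\mu_n\le\sum_q\Big(\int_q|v-g_q|^2\,\dd\mu_n+\mu_n(q)|g_q-\bar g|^2\Big)\le\frac{Cr^2}{h^{d+2}}\sum_{q\sim q'}S_{qq'}.
\]
If $q\sim q'$, then $\eta_\eps(|x-y|)\ge\eta(1/2)\eps^{-d}$ on $q\times q'$.
The sets $q\times q'$ are disjoint and $h\ge c\eps$, so summing over $Q$ and comparing with \eqref{eq:Dirichlet} proves \eqref{eq:Poincare}.
\end{proof}

\begin{corollary} \label{cor:Nash}
Nash inequality.
If $\int v\,\dd\mu_n=0$, then for every real $R\ge h$,
\[
\|v\|_n^2\le C_PR^2\,\Dir(v)+CR^{-d}\,\one_{\{R<1\}}\,\|v\|_{\Lp{1}(\mu_n)}^2.
\]
\end{corollary}

\begin{proof}
Let $r\ge h$ be the largest dyadic number not exceeding $R$.
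Write $\|v\|_n^2=\|v-A_rv\|_n^2+\|A_rv\|_n^2$ and apply \eqref{eq:Poincare} to the first term.
If $R\ge1$, then $r=1$ and $A_rv=0$.
Otherwise $r>R/2$, and \eqref{eq:counts} gives $\|A_rv\|_n^2=\sum_Q\mu_n(Q)^{-1}\big(\int_Qv\,\dd\mu_n\big)^2\le CR^{-d}\|v\|_{\Lp{1}(\mu_n)}^2$.
\end{proof}

\subsection{Bounds on the Heat Kernel}

\begin{proposition} \label{prop:bound}
Heat kernel bound.
Let $s>d/2$. For all $t>0$ and $x,y\in\Omega_n$,
\begin{equation} \label{eq:bound}
|p_n(t,x,y)-1|\le\underbrace{C\min\{t^{-d/2},\,t^{-s-1}\}}_{=:\,\Phi(t)}+\underbrace{Cn\min\{1,\,(\eps^2/t)^{s+1}\}}_{=:\,\Phi_n(t)}.
\end{equation}
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality in the eigenvector expansion of $p_n-1$, it is enough to treat $x=y$.
Let
\[
f(t)=p_n(t,x,x)-1=\sum_{k=2}^ne^{-t\lambda_{n,k}}\psi_{n,k}(x)^2,\qquad m=s+1,\qquad t_0=mC_Ph^2\le C\eps^2.
\]
By \eqref{eq:Markov} we have $0\le f\le n$, which proves the claim for $t\le t_0$.

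Let $t\ge t_0$. The function $v=p_n(t/2,x,\cdot)-1$ has mean zero and satisfies
\[
\|v\|_{\Lp{1}(\mu_n)}\le2,\qquad\|v\|_n^2=f(t),\qquad\Dir(v)=-f'(t).
\]
Corollary~\ref{cor:Nash} with $R^2=t/(mC_P)$ gives $f(t)\le-\frac tmf'(t)+Ct^{-d/2}\one_{\{t<mC_P\}}$. Multiplying by $mt^{m-1}$, we obtain
\[
\big(t^mf(t)\big)'\le Ct^{m-1-d/2}\,\one_{\{t<mC_P\}}.
\]
Since $m>d/2$, integration from $t_0$ yields $t^mf(t)\le nt_0^m+C\min\{t,1\}^{m-d/2}$. Dividing by $t^m$ proves \eqref{eq:bound}.
\end{proof}

\subsection{Convergence of the Kernels}

In this section we assume \textbf{L.2} and $n\eps^{2s}\to0$.
In particular, $s>d/2$, and $\Phi_n(t)\le Cn\eps^{2s+2}t^{-s-1}\to0$ for each $t>0$.

\begin{proposition} \label{prop:heat}
Uniform convergence of heat kernels.
For each $t>0$,
\[
e_n(t):=\max_{x,y\in\Omega_n}|p_n(t,x,y)-p(t,x,y)|\to0.
\]
\end{proposition}

\begin{proof}
We fix $t>0$ and prove that $e_n(2t)\to0$.
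As $\Omega$ is compact and $p(2t,\cdot,\cdot)$ is continuous, it suffices to show that $p_n(2t,y_n,z_n)\to p(2t,y,z)$ whenever points $y_n,z_n\in\Omega_n$ converge to $y,z$ along a subsequence. All limits below are taken along that subsequence.
Put $v_n=p_n(t,y_n,\cdot)$ and $v=p(t,y,\cdot)$.

\emph{Step 1: weak convergence.}
On $\Omega_n$ we have
\[
e^{-t\Delta_n}\psi_k-e^{-t\lambda_k}\psi_k=\int_0^te^{-(t-\tau)\lambda_k}\,e^{-\tau\Delta_n}(\lambda_k\psi_k-\Delta_n\psi_k)\,\dd\tau.
\]
The right-hand side tends to zero uniformly by \eqref{eq:consistency}, because $e^{-\tau\Delta_n}$ is a contraction in the maximum norm.
Hence, for every $k$,
\[
\int\psi_kv_n\,\dd\mu_n=(e^{-t\Delta_n}\psi_k)(y_n)\to e^{-t\lambda_k}\psi_k(y)=\int\psi_kv\,\dd\mu.
\]
The $\psi_k$ span a dense subspace of $\Ck{0}(\Omega)$, so the probability measures $v_n\mu_n$ converge weakly to $v\mu$. In particular $v\ge0$.
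Since $v$ is continuous, the measures $v\mu_n$ also converge weakly to $v\mu$.
Each dyadic cube $Q$ has a $\mu$-null boundary, and therefore $\int_Q(v_n-v)\,\dd\mu_n\to0$.
With \eqref{eq:counts}, this shows that $\|A_r(v_n-v)\|_n\to0$ for each fixed dyadic $r$.

\emph{Step 2: strong convergence.}
Because $\lambda e^{-t\lambda}\le1/t$,
\[
\Dir(v_n)=\sum_k\lambda_{n,k}e^{-2t\lambda_{n,k}}\psi_{n,k}(y_n)^2\le t^{-1}p_n(t,y_n,y_n),
\]
which is bounded in $n$ by \eqref{eq:bound}.
Let $\omega$ be the modulus of continuity of $v$. By \eqref{eq:Poincare}, with $C_t$ independent of $n$ and $r$,
\begin{align*}
\|v_n-v\|_n&\le\|v_n-A_rv_n\|_n+\|A_r(v_n-v)\|_n+\|A_rv-v\|_n\\
&\le C_tr+\|A_r(v_n-v)\|_n+\omega(\sqrt d\,r).
\end{align*}
Letting $n\to\infty$ and then $r\to0$ gives $\|v_n-v\|_n\to0$.

\emph{Step 3: the semigroup property.}
In the same way, $w_n=p_n(t,z_n,\cdot)$ and $w=p(t,z,\cdot)$ satisfy $\|w_n-w\|_n\to0$. As $v$ and $w$ are continuous,
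\[
p_n(2t,y_n,z_n)=\langle v_n,w_n\rangle_n=\langle v,w\rangle_n+o(1)\to\int vw\,\dd\mu=p(2t,y,z).\qedhere
\]
\end{proof}

\begin{corollary} \label{cor:Green}
Uniform convergence of Green's functions.
We have
\[
\max_{x,y\in\Omega_n}|G_n(x,y)-G(x,y)|\to0.
\]
\end{corollary}

\begin{proof}
Letting $n\to\infty$ in \eqref{eq:bound} at two fixed sample points gives $|p(t,x_i,x_j)-1|\le\Phi(t)$ for all $i$, $j$ and $t$.
Hence $e_n\le2\Phi+\Phi_n$, and \eqref{eq:Mellin} yields
\[
\Gamma(s)\max_{\Omega_n\times\Omega_n}|G_n-G|\le\int_0^\infty t^{s-1}\min\{e_n(t),2\Phi(t)\}\,\dd t+\int_0^\infty t^{s-1}\Phi_n(t)\,\dd t.
\]
Since $s>d/2$, the function $t^{s-1}\Phi(t)$ is integrable, so the first integral tends to zero by Proposition~\ref{prop:heat} and dominated convergence.
The second equals $C(1+1/s)\,n\eps^{2s}$, which also tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

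\paragraph{Well-Posed Case.}
By Lemma~\ref{lem:spline}, the minimizers of $\cF$ and, for large $n$, of $\cF_n$ are unique and are given by
\[
u=b+\sum_{j=1}^Na_jG(x_j,\cdot),\qquad u_n=b_n+\sum_{j=1}^Na_{n,j}G_n(x_j,\cdot).
\]
In particular, $u$ is continuous.
By Corollary~\ref{cor:Green}, the $(N+1)\times(N+1)$ matrix of the system for $(a_n,b_n)$ converges to the invertible matrix of \eqref{eq:system}.
The right-hand sides agree, so $(a_n,b_n)\to(a,b)$.
A second use of Corollary~\ref{cor:Green} gives $\max_{i\le n}|u_n(x_i)-u(x_i)|\to0$, and Lemma~\ref{lem:TL2} gives convergence in $\TLp{2}$.

\paragraph{Ill-Posed Case.}
A ball of radius $\eps$ meets at most $C$ cells, so \eqref{eq:counts} gives $\int\eta_\eps(|x-y|)\,\dd\mu_n(y)\le C$ for all $x$.
By \eqref{eq:Dirichlet}, it follows that $\lambda_{n,n}\le C\eps^{-2}$.
Let $w_n$ equal $\ell_i$ at $x_i$ for $i\le N$ and vanish at the other vertices, and let $\bar u_n=\int u_n\,\dd\mu_n$.
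Proposition~\ref{prop:Poincare} and the minimality of $u_n$ give
\[
C_P^{-s}\|u_n-\bar u_n\|_n^2\le\En(u_n)\le\En(w_n)\le\lambda_{n,n}^s\|w_n\|_n^2\le\frac C{n\eps^{2s}}\to0.
\]
The numbers $\bar u_n$ are bounded, since $|\bar u_n|\le\|u_n\|_n$.
Every subsequence therefore has a further subsequence along which $\bar u_n$ tends to a constant $u$. Along it $\|u_n-u\|_n\to0$, and so $(\mu_n,u_n)\to(\mu,u)$ in $\TLp{2}$ by Lemma~\ref{lem:TL2}.
As $\cG(\mu,u)=0$, this limit minimizes $\cG$. \qed

\begin{thebibliography}{99}

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{Calder} J.~Calder.
The game theoretic $p$-Laplacian and semi-supervised learning with few labels. \emph{Nonlinearity}, 32, 2019.

\bibitem{CGL} J.~Calder, N.~Garc\'ia Trillos and M.~Lewicka.
Lipschitz regularity of graph Laplacians on random data clouds. \emph{SIAM J. Math. Anal.}, 54, 2022.

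\bibitem{CH} D.~A. Croydon and B.~M. Hambly.
Local limit theorems for sequences of simple random walks on graphs. \emph{Potential Anal.}, 29, 2008. arXiv:1210.6194.

\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste.
Nash inequalities for finite Markov chains. \emph{J. Theoret. Probab.}, 9, 1996.

\bibitem{DSST} M.~M. Dunlop, D.~Slep\v{c}ev, A.~M. Stuart and M.~Thorpe.
Large data and zero noise limits of graph-based semi-supervised learning algorithms. \emph{Appl. Comput. Harmon. Anal.}, 49, 2020. arXiv:1805.09450.

\bibitem{DWW} D.~B. Dunson, H.-T. Wu and N.~Wu.
Spectral convergence of graph Laplacian and heat kernel reconstruction in $L^\infty$ from random samples. \emph{Appl. Comput. Harmon. Anal.}, 55, 2021. arXiv:1912.05680.

\bibitem{GGHS} N.~Garc\'ia Trillos, M.~Gerlach, M.~Hein and D.~Slep\v{c}ev.
Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator. \emph{Found. Comput. Math.}, 20, 2020. arXiv:1801.10108.

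\bibitem{GTS} N.~Garc\'ia Trillos and D.~Slep\v{c}ev.
Continuum limit of total variation on point clouds. \emph{Arch. Ration. Mech. Anal.}, 220, 2016.

\bibitem{GB} F.~G\"obel and G.~Blanchard.
Volume doubling condition and a local Poincar\'e inequality on unweighted random geometric graphs. arXiv:1907.03192, 2019.

\bibitem{HAL} M.~Hein, J.-Y. Audibert and U.~von Luxburg.
Graph Laplacians and their convergence on random neighborhood graphs. \emph{J. Mach. Learn. Res.}, 8, 2007.

\bibitem{MvG} S.~Mercer and Y.~van Gennip.
Uniform Sobolev inequalities on geometric graphs. arXiv:2607.16948, 2026.

\bibitem{NSZ} B.~Nadler, N.~Srebro and X.~Zhou.
Semi-supervised learning with the graph Laplacian: the limit of infinite unlabelled data. In \emph{Advances in Neural Information Processing Systems 22}, 2009.

\bibitem{Nash} J.~Nash.
Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80, 1958.

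\bibitem{RR} P.~Rosa and J.~Rousseau.
Nonparametric regression on random geometric graphs sampled from submanifolds. arXiv:2405.20909, 2024.

\bibitem{SY} D.~Sanz-Alonso and R.~Yang.
The SPDE approach to Mat\'ern fields: graph representations. \emph{Statist. Sci.}, 37, 2022. arXiv:2004.08000.

\bibitem{ST} D.~Slep\v{c}ev and M.~Thorpe.
Analysis of $p$-Laplacian regularization in semisupervised learning. \emph{SIAM J. Math. Anal.}, 51, 2019. arXiv:1707.06213.

\bibitem{Taylor} M.~E. Taylor.
\emph{Partial Differential Equations I: Basic Theory}. Springer, second edition, 2011.

\bibitem{Trotter} H.~F. Trotter.
Approximation of semi-groups of operators. \emph{Pacific J. Math.}, 8, 1958.

\bibitem{Villani} C.~Villani.
\emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{Wahba} G.~Wahba.
\emph{Spline Models for Observational Data}. SIAM, 1990.

\bibitem{WT} A.~Weihs and M.~Thorpe.
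Consistency of fractional graph-Laplacian regularization in semi-supervised learning with finite labels. arXiv:2303.07818, version of July 2023.

\bibitem{ZB} X.~Zhou and M.~Belkin.
Semi-supervised learning by higher order regularization. In \emph{Proceedings of AISTATS}, PMLR 15:892--900, 2011.

\bibitem{ZGL} X.~Zhu, Z.~Ghahramani and J.~Lafferty.
Semi-supervised learning using Gaussian fields and harmonic functions. In \emph{Proceedings of ICML}, 2003.

\end{thebibliography}

\end{document}
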